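# Sharp bounds for twisted Betti numbers of hyperplane arrangement complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be the complement of an essential hyperplane arrangement in $\mathbb C^n$, and let $L$ be a nontrivial local system of rank $r$ over any field. Liu, Maxim and Wang proved that $b_i(U;L)\le r\,b_i(U)-1$ for $0\le i\le n$. We replace the gap $1$ by the optimal gap $\max(1,s)\binom ni$, where $s$ is the total rank of the nontrivial composition factors of $L$, and we determine the extremal arrangements. We also bound all twisted Betti numbers by a sum over flags of flats, which involves only local monodromy and is exact for constant coefficients. As applications we obtain a sharp Schreier-type inequality for finite covers, and we prove a conjecture of W. Xie on the torsion-freeness of the cohomology of cyclic covers.

## 1. Introduction

Throughout, $U$ is the complement of an essential affine arrangement in $\mathbb C^n$ with $n\ge1$, and $\mathbb K$ is a field. We let $L$ be a $\mathbb K$-local system on $U$ of rank $r$, given by a representation $V$ of $\pi_1(U)$. "Nontrivial" means nonconstant.

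### 1.1. Previous results

The minimality theorem of Dimca–Papadima [DP] and Randell [R] gives $b_i(U;L)\le r\,b_i(U)$; see also Cohen [C1].

For complexified real arrangements and nontrivial $L$ of rank one, Liu and Yoshinaga [LY] showed that this inequality is strict, with a gap of at least $2$ when $0<i<n$. Liu, Maxim and Wang [LMW] then proved, for all complex arrangements and all nontrivial $L$, that
$$b_i(U;L)\le r\,b_i(U)-1\qquad(0\le i\le n).$$
To my knowledge this is the best previous bound in that generality.

More is known under extra hypotheses.

* Cohen, Dimca and Orlik [CDO] proved vanishing below degree $n$ under a nonresonance condition along one hyperplane. They also bounded the Milnor fibre eigenspaces of line arrangements. B. Xie [X1] found further vanishing criteria for complex local systems of rank one, which are complementary to the results here.
* W. Xie [X2] bounded the Betti numbers of cyclic covers of *complexified real* arrangement complements, using the chamber complex and results of Bailet–Yoshinaga [BY]. He deduced torsion-freeness under a nonresonance condition, and conjectured it for all complex arrangements [X2, Conjecture 1.9]. For earlier results of Y. Liu and W. Xie on complex line arrangements, see [X2, Theorem 1.5].

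### 1.2. Notation

Polynomials in $t$ are compared coefficientwise. Put
$$P(U;L)=\sum_i b_i(U;L)t^i,\qquad P(U)=\sum_i b_i(U)t^i,\qquad \Delta(L)=rP(U)-P(U;L).$$

Let $E$ be the projective arrangement in $\mathbb P^n$ obtained by adding the hyperplane at infinity. Its defining forms $f_H$, $H\in E$, span $(\mathbb C^{n+1})^*$. Any member of $E$ may serve as the hyperplane at infinity, and the resulting affine arrangement is again essential.

For $F\subseteq E$ put $W_F=\bigcap_{H\in F}\ker f_H$. The set $F$ is a *flat* if it contains every $H$ with $W_F\subseteq\ker f_H$. Its rank is $\operatorname{rk}F=\operatorname{codim}W_F$. A *vertex* is a flat of rank $n$. For flats $F\subsetneq G$ put
$$U_{F,G}=\mathbb P(W_F/W_G)\setminus\bigcup_{H\in G\setminus F}\{f_H=0\},\qquad \beta(F,G)=(-1)^{\dim U_{F,G}}\chi(U_{F,G}).$$
This is an essential arrangement complement of dimension $\operatorname{rk}G-\operatorname{rk}F-1$, possibly a point. The integer $\beta(F,G)\ge0$ is Crapo's beta invariant. A flat $F\neq\emptyset$ is *dense* (indecomposable) exactly when $\beta(\emptyset,F)\neq0$ [Cr].

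We abbreviate $U_F=U_{\emptyset,F}$, $U^F=U_{F,E}$ and $U^H=U^{\{H\}}$. Let $K_F\subseteq\pi_1(U)$ be the normal subgroup generated by the meridians of the hyperplanes *not* in $F$.

A *flag* of length $k\ge0$ is a chain of flats
$$\mathcal F=(\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k\subsetneq F_{k+1}=E).$$
The wonderful compactification of $U$, recalled in §4.2, has a boundary divisor $D_F$ for each flat $F\ne\emptyset,E$. Let $T_F$ be the monodromy of $L$ around $D_F$. Then $T_H:=T_{\{H\}}$ is the monodromy of a meridian of $H$. If the monodromy group is abelian, then $T_F=\prod_{H\in F}T_H$.

Near a point of $D_{F_1}\cap\dots\cap D_{F_k}$, the operators $T_{F_1},\dots,T_{F_k}$ commute. They make $V$ a $\mathbb Z^k$-module, well defined up to isomorphism. Put
$$h_{\mathcal F}(L)=\sum_q\dim H^q(\mathbb Z^k;V)\,t^q,\qquad \beta(\mathcal F)=\prod_{a=0}^k\beta(F_a,F_{a+1}).$$

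### 1.3. New results

Call $E$ a *near-pencil* if, for some choice of hyperplane at infinity and of affine coordinates, $U=(\mathbb C\setminus S)\times(\mathbb C^*)^{n-1}$ with $S$ finite and nonempty.

**Theorem A (the optimal gap).** *Let $L$ be nontrivial, and let $s$ be the sum of the ranks of its nontrivial composition factors. Then*
$$b_i(U;L)\le r\,b_i(U)-\max(1,s)\binom ni\qquad(0\le i\le n).$$
*If equality holds for some $1\le i\le n$, then $E$ is a near-pencil. On a near-pencil, equality holds in all degrees for the pullback of any nontrivial semisimple local system on $\mathbb C\setminus S$.*

In particular, $b_i(U;L)\le r\big(b_i(U)-\binom ni\big)$ when $L$ is irreducible and nontrivial. Theorem A follows from two finer estimates that depend on the arrangement.

**Theorem B.** *Let $L$ be arbitrary.*

*(a) For every $H\in E$, summing over flats $F$,*
$$\begin{aligned}\Delta(L)&\ge(1+t)\sum_{F\ni H,\ F\neq E}\operatorname{rank}(T_F-1)\,\beta(\emptyset,F)\,t^{\operatorname{rk}F-1}P(U^F)\\ &\ge\operatorname{rank}(T_H-1)\,(1+t)P(U^H).\end{aligned}$$

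*(b) For every vertex $p$,*
$$\Delta(L)\ge\big(r-\dim V^{K_p}\big)(1+t)P(U_p).$$

Part (a) is in turn a consequence of the next theorem. Fix any total order on $E$. Call a flag *increasing* if $\min(E\setminus F_a)\in F_{a+1}$ for $0\le a\le k$.

**Theorem C (the flag bound).** *For every $L$,*
$$P(U;L)\le\sum_{\mathcal F\text{ increasing}}\beta(\mathcal F)\,t^{\,n-k}\,h_{\mathcal F}(L),$$
*where $k$ is the length of $\mathcal F$. Equality holds when $L$ is constant.*

In rank one, $h_{\mathcal F}(L)$ equals $(1+t)^k$ if all $T_{F_a}=1$, and is zero otherwise. So Theorem C becomes the combinatorial bound
$$b_i(U;L)\le\sum_{\substack{\mathcal F\text{ increasing}\\ T_{F_1}=\dots=T_{F_k}=1}}\beta(\mathcal F)\binom{k}{n-i}.$$

Theorem C implies both the minimality inequality and the theorem of [LMW]. It also implies the vanishing theorem of [CDO]: if $T_F-1$ is invertible for every dense $F\neq E$ containing $\min E$, then only the flag of length $0$ contributes.

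**Theorem D (finite covers).** *Let $\widetilde U\to U$ be a connected cover of finite degree $d$, not necessarily regular.*

*(a) For every field $\mathbb K$ and every $i$,*
$$b_i(\widetilde U;\mathbb K)-\binom ni\le d\left(b_i(U)-\binom ni\right).$$

*(b) Fix $H\in E$. Suppose that, for every dense flat $F\ne E$ containing $H$, the monodromy around $D_F$ permutes the sheets as a $d$-cycle. Then $H^*(\widetilde U;\mathbb Z)$ is torsion-free, with Poincaré polynomial $P(U)+(d-1)|\chi(U)|\,t^n$.*

For $n=i=1$, equality in (a) is Schreier's index formula.

For a cyclic cover sending the meridian of $H'$ to $\varepsilon_{H'}\in\mathbb Z/d$, the hypothesis of (b) says that $\sum_{H'\in F}\varepsilon_{H'}$ is prime to $d$ for all these $F$. Thus (b) proves [X2, Conjecture 1.9].

## 2. Preliminaries

### 2.1. Arrangements

We use the following standard facts; see [OT].

Put $H_0\in E$ at infinity. Each flat $A\not\ni H_0$ defines an affine subspace $X_A\subseteq\mathbb C^n$ of codimension $\operatorname{rk}A$. With $\mu(A)=\mu(\emptyset,A)$ the Möbius function,
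$$1_U=\sum_{A\not\ni H_0}\mu(A)1_{X_A},\qquad P(U)=\sum_{A\not\ni H_0}\mu(A)(-t)^{\operatorname{rk}A}.\tag{1}$$

If $U'=U\cup U^H$ is the complement of $E\setminus\{H\}$, then
$$P(U)=P(U')+tP(U^H).\tag{2}$$

For a flat $F\neq\emptyset$, we obtain $U$ from $\mathbb P^n\setminus\bigcup F\cong U_F\times\mathbb C^{n+1-\operatorname{rk}F}$ by removing the hyperplanes outside $F$. Hence the projection $U\to U_F$ induces an isomorphism
$$\pi_1(U)/K_F\cong\pi_1(U_F).\tag{3}$$
Taking $F=\{H\}$ shows that the meridians of $E\setminus\{H\}$ normally generate $\pi_1(U)$. Therefore a nontrivial $L$ has $T_H\neq1$ for at least two hyperplanes $H\in E$.

A *basis* of $E$ is a set of $n+1$ hyperplanes with independent forms. We call $E$, or $U$, *Boolean* if $E$ is a basis. A point also counts as Boolean.

**Lemma 1.** *We have $P(U)\ge(1+t)^n$. If $U$ is not Boolean, then $P(U)\ge(1+t)^n+t(1+t)^{n-1}$.*

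*Proof.* In the Boolean case $U=(\mathbb C^*)^n$. Otherwise choose $H$ outside some basis. Both $U'$ and $U^H$ are then essential, so (2) and induction on $|E|$ give the claim. ∎

### 2.2. Perverse sheaves

All complexes are bounded and algebraically constructible. On a smooth variety of dimension $m$, call $\mathcal G$ *shifted perverse* if $\mathcal G[m]$ is perverse. Local systems are shifted perverse, and their subobjects in this abelian category are local systems. We use four standard facts.

**(F1)** [BBD, §4.1 and 4.2.4]. If $g$ is affine, then $Rg_*$ is right $t$-exact. If $g$ is also quasi-finite, then $Rg_*$ is $t$-exact. If $g$ has fibres of dimension at most $1$, then $Rg_*$ sends perverse sheaves to perverse degrees $\ge-1$. A perverse sheaf on an affine variety has $H^i_c=0$ for $i<0$.

**(F2)** [BBD, 4.2.5–4.2.6]. Let $g$ be smooth and surjective, with connected fibres of dimension $1$, and let $\mathcal P$ be perverse. Then $g^*({}^pH^{-1}Rg_*\mathcal P)[1]$ is the largest perverse subsheaf of $\mathcal P$ of the form $g^*\mathcal Q[1]$.

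**(F3)** [Be, Lemma 3.3], [dCM, §5]. Let $\mathcal G$ be shifted perverse on $\mathbb C^m$, and let $\Lambda$ be a general affine hyperplane. Then $\mathcal G|_\Lambda$ is shifted perverse, and $H^q(\mathbb C^m,\Lambda;\mathcal G)=0$ for $q\ne m$.

**(F4)** [D, §4.1], [S, Ch. 2]. Let $\chi_{\mathcal G}$ be the stalkwise Euler characteristic of $\mathcal G$. For any morphism $g$ we have $\chi_{Rg_*\mathcal G}=g_*\chi_{\mathcal G}$, where $g_*$ is integration along the fibres with respect to Euler characteristic.

For a constructible function $\phi$ on $\mathbb C^m$, choose a general flag of affine subspaces $\emptyset=\Lambda_{-1}\subset\Lambda_0\subset\dots\subset\Lambda_m=\mathbb C^m$, and set
$$C(\phi)=\sum_{i=0}^m(-t)^i\int_{\Lambda_i\setminus\Lambda_{i-1}}\phi\,d\chi .$$
This is linear in $\phi$. For an affine subspace $X$ we have
$$C(1_X)=(-t)^{\operatorname{codim}X}.\tag{4}$$
For shifted perverse $\mathcal G$ on $\mathbb C^m$, put $C(\mathcal G)=C(\chi_{\mathcal G})$ and
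$$\delta(\mathcal G)=C(\mathcal G)-\sum_i\dim H^i(\mathbb C^m;\mathcal G)\,t^i.$$

**Lemma 2.**

1. *$\delta(\mathcal G)\ge0$.*
2. *If $0\to\mathcal G_1\to\mathcal G\to\mathcal G_2\to0$ is exact, then $\delta(\mathcal G)\ge\delta(\mathcal G_1)+\delta(\mathcal G_2)$.*
3. *For $j:U\hookrightarrow\mathbb C^n$ we have $C(Rj_*L)=rP(U)$ and $\delta(Rj_*L)=\Delta(L)$. In particular, $\Delta$ is nonnegative and superadditive in short exact sequences of local systems.*

*Proof.* By (F3), $H^*(\Lambda_i,\Lambda_{i-1};\mathcal G)$ is concentrated in degree $i$. By (F4), its dimension is the coefficient of $t^i$ in $C(\mathcal G)$. The long exact sequences of these pairs give the first claim.

The second claim holds because $C$ is additive and Betti numbers are subadditive.

For the third, $Rj_*$ is exact by (F1), and $\chi_{Rj_*L}=r1_U$ by (F4). Now apply (1) and (4). ∎

We also need deletion–restriction with coefficients (compare [C2]). Suppose $T_H=1$, and put a different hyperplane at infinity. Then $L$ extends to a local system $L'$ on $U'=U\cup U^H$. Put $L''=L'|_{U^H}$.

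Write $j':U'\to\mathbb C^n$, $j'':U^H\to H\cap\mathbb C^n$ and $\iota:H\cap\mathbb C^n\to\mathbb C^n$ for the inclusions. Applying $Rj'_*$ to the Gysin triangle of the smooth divisor $U^H\subset U'$ gives an exact sequence of shifted perverse sheaves
$$0\to Rj'_*L'\to Rj_*L\to\iota_*Rj''_*L''[-1]\to0.\tag{5}$$
Its long exact cohomology sequence, together with (2), gives
$$\Delta(L)\ge\Delta(L')+t\Delta(L'').\tag{6}$$

## 3. Projection from a vertex

Fix a vertex $p$ and a hyperplane $H\notin p$, and put $K=K_p$. By (3), the invariants $V^K$ and the coinvariants $V_K$ define local systems $N^0$ and $N^1$ on $U_p$. Projection from the point $\mathbb P(W_p)$ embeds $U^H$ as a Zariski open subset of $U_p$, so we may restrict $N^1$ to $U^H$.

**Proposition 3.** *With $r'=\dim V^K$,*
$$\Delta(L)\ge(r-r')(1+t)P(U_p)+\Delta(N^0)+t\,\Delta(N^1|_{U^H}).$$

*Proof.* Put some $H_0\in p$ at infinity. The projection becomes a linear map $\pi:\mathbb C^n\to\mathbb C^{n-1}$. It restricts to a smooth surjection $\varpi:U\to U_p$ whose fibres are punctured lines. Let $j_p:U_p\hookrightarrow\mathbb C^{n-1}$ be the inclusion.

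By (F1), $R\pi_*Rj_*L[n]$ lies in perverse degrees $-1$ and $0$. So there is a distinguished triangle
$$\mathcal G^0\to R\pi_*Rj_*L\to\mathcal G^1[-1]\xrightarrow{+1},\tag{7}$$
where $\mathcal G^a={}^pH^{a-1}(R\pi_*Rj_*L[n])[1-n]$ is shifted perverse on $\mathbb C^{n-1}$.

*Step 1: $\mathcal G^0=Rj_{p*}N^0$.* Let $\mathcal Q={}^pH^{-1}(R\varpi_*L[n])$. Since $Rj_{p*}$ is $t$-exact, $\mathcal G^0=Rj_{p*}\mathcal Q[1-n]$.

By (F2), $\varpi^*\mathcal Q[1-n]$ is the largest subobject of $L$ pulled back from $U_p$. It is a local system. Since $\varpi$ has analytic sections near every point of $U_p$, the complex $\mathcal Q[1-n]$ is a local system too. By (3) and maximality, it is $N^0$. Lemma 2 now gives
$$C(\mathcal G^0)=r'P(U_p),\qquad\delta(\mathcal G^0)=\Delta(N^0).$$

*Step 2: $\delta(\mathcal G^1)\ge\Delta(N^1|_{U^H})$.* The quotient $\varpi^*N^1$ of $L$ has trivial monodromy around $H$. By (5) there are epimorphisms
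$$Rj_*L\to Rj_*\varpi^*N^1\to\iota_*Rj''_*(N^1|_{U^H})[-1].$$
The functor ${}^pH^0R\pi_*$ is right exact, and $\pi\circ\iota$ is an isomorphism of affine spaces. Hence $Rj''_*(N^1|_{U^H})$ is a quotient of $\mathcal G^1$. The claim follows from Lemma 2.

*Step 3: computing $C(\mathcal G^1)$.* Let $A\not\ni H_0$ be a flat. If $A\subseteq p$, then $X_A$ is a union of fibres of $\pi$, and $\pi(X_A)$ has codimension $\operatorname{rk}A$. Otherwise $\pi$ is injective on $X_A$, and $\pi(X_A)$ has codimension $\operatorname{rk}A-1$. In both cases $\pi_*1_{X_A}=1_{\pi(X_A)}$.

Apply (1) to both $U$ and $U_p$. With (4), (7) and (F4), this gives
$$C(\mathcal G^0)-C(\mathcal G^1)=r\,C(\pi_*1_U)=rP(U_p)-rt^{-1}\big(P(U)-P(U_p)\big).$$
Substituting $C(\mathcal G^0)=r'P(U_p)$, we obtain
$$C(\mathcal G^0)+tC(\mathcal G^1)=rP(U)-(r-r')(1+t)P(U_p).$$

Finally, the long exact sequence of (7) gives
$$P(U;L)\le C(\mathcal G^0)-\delta(\mathcal G^0)+t\big(C(\mathcal G^1)-\delta(\mathcal G^1)\big).$$
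The three steps together prove the proposition. ∎

**Proof of Theorem B(b).** Drop the last two terms in Proposition 3, which are nonnegative. ∎

**Proof of the inequality in Theorem A.** Choose $H$ with $T_H\ne1$ and extend it to a basis. The other $n$ members of the basis span a vertex $p$ with $H\notin p$. Then $V^{K_p}\ne V$. Theorem B(b) and Lemma 1 give
$$\Delta(L)\ge(1+t)^n.$$

Since $K_p$ is normal, $V^{K_p}$ is a subrepresentation. So if $L$ is irreducible, then $V^{K_p}=0$ and $\Delta(L)\ge r(1+t)^n$. For general $L$, apply this to each nontrivial composition factor. Superadditivity then gives $\Delta(L)\ge s(1+t)^n$. ∎

**Proof of Theorem D(a).** Let $V$ be the permutation representation on the $d$ sheets, so that $H^*(U;L)=H^*(\widetilde U;\mathbb K)$. We must show that $\Delta(L)\ge(d-1)(1+t)^n$. We use induction on $n$, starting from a point, where $d=1$.

Choose $p$ and $H$ as in Proposition 3, and let $d'$ be the number of $K$-orbits on the sheets. In every characteristic, both $V^K$ and $V_K$ are isomorphic to the permutation module on these orbits. The group $\pi_1(U_p)$ permutes the orbits transitively, and $\pi_1(U^H)\to\pi_1(U_p)$ is onto. Thus $N^0$ and $N^1|_{U^H}$ come from connected covers of degree $d'$.

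Proposition 3, Lemma 1 and induction give
$$\Delta(L)\ge(d-d')(1+t)^n+(1+t)(d'-1)(1+t)^{n-1}=(d-1)(1+t)^n.\qquad∎$$

## 4. The flag bound

We cut the wonderful compactification into locally closed pieces indexed by increasing flags, and compute the contribution of each piece exactly.

### 4.1. Normal crossing divisors

Let $Y$ be a smooth connected projective variety of dimension $m$, with a simple normal crossing divisor $D$. Let $u:\Omega=Y\setminus D\hookrightarrow Y$ be the inclusion, and let $N$ be a local system on $\Omega$.

Let $\rho:\widehat Y\to Y$ be the real oriented blow-up of the components of $D$. Locally, it replaces each coordinate defining a component of $D$ by polar coordinates. The space $\widehat Y$ is a compact oriented manifold with corners, with interior $\Omega$.

A local system on the interior of a manifold with corners extends uniquely to the whole manifold, and this extension is its derived direct image. So if $\widehat N$ extends $N$, then $Ru_*N=R\rho_*\widehat N$.

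**Lemma 4.** *Let $B$ be an intersection of $k$ components of $D$. Let $v:B^\circ\hookrightarrow B$ be the complement of the other components, and put $\mathcal M=(Ru_*N)|_{B^\circ}$. Then $(Ru_*N)|_B\cong Rv_*\mathcal M$. Each $\mathcal H^q\mathcal M$ is a local system, whose stalk is $H^q$ of $\mathbb Z^k$ acting on a stalk of $N$ by the $k$ local monodromies.*

*Proof.* The space $\rho^{-1}(B)$ is a manifold with corners. Its interior $\rho^{-1}(B^\circ)$ is an $(S^1)^k$-bundle over $B^\circ$. Thus $\widehat N|_{\rho^{-1}(B)}$ is the derived direct image of its restriction to this torus bundle. Both claims follow by proper base change for $\rho$. ∎

The next lemma combines Artin vanishing with duality, in the manner of Esnault–Viehweg [EV].

**Lemma 5.** *Suppose $\Omega$ is affine. Partition the components of $D$ into two divisors $D^+$ and $D^-$. Suppose there are proper morphisms $g^\pm$ from $Y\setminus D^\pm$ to affine spaces, both injective on $\Omega$. Then $H^i_c(Y\setminus D^+;Ru_*N)$ vanishes for $i\neq m$, and has dimension $(-1)^m\chi(\Omega)\operatorname{rank}N$ for $i=m$.*

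*Proof.* The map $g=g^\pm|_\Omega:\Omega\to\mathbb C^e$ is affine and quasi-finite, so $Rg_*N[m]$ is perverse. Since $g^\pm$ is proper, (F1) gives
$$H^i_c(Y\setminus D^\pm;Ru_*N)=H^i_c(\mathbb C^e;Rg_*N)=0\qquad(i<m).$$
The same holds for the dual local system $N^\vee$.

Put $\partial^\pm=\rho^{-1}(D^\pm)$. Then
$$H^i_c(Y\setminus D^\pm;Ru_*N)=H^i(\widehat Y,\partial^\pm;\widehat N).$$
The boundary of the topological manifold $\widehat Y$ is the union of the compact manifolds $\partial^+$ and $\partial^-$, which meet along their common boundary. By Poincaré–Lefschetz duality, $H^i(\widehat Y,\partial^+;\widehat N)$ is dual to $H^{2m-i}(\widehat Y,\partial^-;\widehat N^\vee)$. This gives vanishing for $i>m$.

The dimension in degree $m$ is now determined by the Euler characteristic. This equals $\chi(\Omega)\operatorname{rank}N$, because $\chi_{Ru_*N}=(\operatorname{rank}N)1_\Omega$. ∎

### 4.2. Wonderful compactifications

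Let $Y_{F,G}$ be the maximal wonderful compactification of $U_{F,G}$. It is obtained from $\mathbb P(W_F/W_G)$ by blowing up the strict transforms of all $\mathbb P(W_A/W_G)$, for flats $F\subsetneq A\subsetneq G$, in order of increasing dimension. We use the following facts from De Concini–Procesi [DCP].

* $Y_{F,G}$ is smooth and projective. Its boundary is a simple normal crossing divisor with components $D_A$, for $F\subsetneq A\subsetneq G$. A set of components has a common point exactly when the corresponding flats form a chain.
* For $H,H'\in G\setminus F$, the function $f_{H'}/f_H$ has order $1_A(H')-1_A(H)$ along $D_A$.
* In $Y=Y_{\emptyset,E}$, the intersection $D_{\mathcal F}=D_{F_1}\cap\dots\cap D_{F_k}$ is isomorphic to $\prod_{a=0}^kY_{F_a,F_{a+1}}$. For $F_a\subsetneq A\subsetneq F_{a+1}$, the divisor $D_A\cap D_{\mathcal F}$ is the pullback of the divisor $D_A$ of the $a$-th factor. For $k=0$ we set $D_{\mathcal F}=Y$.

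**Lemma 6.** *Fix $H\in G\setminus F$. On $Y_{F,G}$ put $D^+=\bigcup_{A\ni H}D_A$ and $D^-=\bigcup_{A\not\ni H}D_A$. Then the hypotheses of Lemma 5 hold.*

*Proof.* The variety $U_{F,G}$ is affine. Define
$$g^+=(f_{H'}/f_H)_{H'\in G\setminus F},\qquad g^-=(f_H/f_{H'})_{H'\in G\setminus F}.$$
By the formula for orders, $g^\pm$ is regular off $D^\pm$. Both maps are injective on $U_{F,G}$, because the forms $f_{H'}$ span $(W_F/W_G)^*$. Since $Y_{F,G}$ is compact, properness follows once we show that $g^\pm$ tends to infinity at every $y\in D^\pm$.

The flats $A$ with $y\in D_A$ form a chain. If $y\in D^+$, choose $H'\in G$ outside the largest flat of this chain. Then $f_H/f_{H'}$ has nonnegative order along every component through $y$, and positive order along at least one. So it is regular and vanishes at $y$.

If $y\in D^-$, choose $H'\notin F$ in the smallest flat of the chain. In the same way, $f_{H'}/f_H$ is regular and vanishes at $y$.

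In each case, one coordinate of $g^\pm$ tends to infinity at $y$. ∎

### 4.3. Proof of the inequality in Theorem C

For $y\in Y$, consider the chain consisting of $E$ and all flats $A$ with $y\in D_A$. Starting from $F_0=\emptyset$, let $F_{a+1}$ be the smallest member of this chain containing $H_a:=\min(E\setminus F_a)$. Stop on reaching $E$. This defines an increasing flag $\mathcal F(y)$.

The sets $Z_{\mathcal F}=\{y:\mathcal F(y)=\mathcal F\}$, for $\mathcal F$ increasing, partition $Y$. By construction,
$$Z_{\mathcal F}=D_{\mathcal F}\setminus\bigcup_a\ \bigcup_{\substack{F_a\subsetneq A\subsetneq F_{a+1}\\ H_a\in A}}D_A\ \cong\ \prod_{a=0}^k\big(Y_{F_a,F_{a+1}}\setminus D_a^+\big).\tag{8}$$
Here $D^+_a$ is the divisor of Lemma 6 for the hyperplane $H_a$.

Suppose $y\in D_{\mathcal F}\setminus Z_{\mathcal F}$. At the first index where $\mathcal F(y)$ and $\mathcal F$ differ, the flat of $\mathcal F(y)$ is strictly smaller. List the increasing flags so that their rank sequences $(\operatorname{rk}F_1,\dots,\operatorname{rk}F_{k+1})$ are lexicographically nondecreasing. Then every initial union of the $Z_{\mathcal F}$ equals the union of the corresponding $D_{\mathcal F}$, and so is closed.

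Let $u:U\hookrightarrow Y$ be the inclusion. The long exact sequences of this filtration by closed subsets give
$$b_i(U;L)=\dim H^i(Y;Ru_*L)\le\sum_{\mathcal F\text{ increasing}}\dim H^i_c(Z_{\mathcal F};Ru_*L).\tag{9}$$

Fix $\mathcal F$ and apply Lemma 4 to $B=D_{\mathcal F}$. Here $B^\circ=\prod_aU_{F_a,F_{a+1}}$ is affine of dimension $n-k$, and $(-1)^{n-k}\chi(B^\circ)=\beta(\mathcal F)$. The truncation filtration of $\mathcal M$ gives a spectral sequence
$$E_2^{\ell,q}=H^\ell_c(Z_{\mathcal F};Rv_*\mathcal H^q\mathcal M)\ \Longrightarrow\ H_c^{\ell+q}(Z_{\mathcal F};Ru_*L).$$

Take the products of the maps $g^\pm$ of Lemma 6 over the factors in (8). They show that Lemma 5 applies to $D_{\mathcal F}$, with $D_{\mathcal F}\setminus D^+=Z_{\mathcal F}$. Hence $E_2^{\ell,q}=0$ for $\ell\ne n-k$, and
$$\dim E_2^{n-k,q}=\beta(\mathcal F)\dim H^q(\mathbb Z^k;V).$$
Therefore
$$\sum_i\dim H^i_c(Z_{\mathcal F};Ru_*L)\,t^i=\beta(\mathcal F)\,t^{n-k}h_{\mathcal F}(L).$$
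Together with (9), this proves the inequality. ∎

### 4.4. Equality for constant coefficients

For constant $L$ we have $h_{\mathcal F}(L)=r(1+t)^k$. So it remains to prove
$$P(U)=\sum_{\mathcal F\text{ increasing}}\beta(\mathcal F)\,t^{n-k}(1+t)^k.\tag{10}$$
This is a specialization of the Gioan–Las Vergnas expansion of the Tutte polynomial [GLV, Theorem 3.5]. We include a direct proof.

Write $[X]\in\mathbb Z[q]$ for the Hodge–Deligne polynomial of the varieties below. It is additive, and $[\mathbb C^m]=q^m$. By (1), an $m$-dimensional arrangement complement $\Omega$ has $[\Omega]=q^mP(\Omega)|_{t=-1/q}$.

Let $W_F^\circ=W_F\setminus\bigcup_{H\notin F}\ker f_H$. Then $[W_E^\circ]=1$, and $[W_F^\circ]=(q-1)[U^F]$ for $F\neq E$.

Let $H_0=\min E$. For $F\ni H_0$, formula (1) gives $\chi(U_F)=\sum_{A\subseteq F,\,A\not\ni H_0}\mu(A)$. The sets $W_F^\circ$ with $F\supseteq A\cup\{H_0\}$ partition $W_A\cap\ker f_{H_0}$. Therefore
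$$\sum_{F\ni H_0}\chi(U_F)[W_F^\circ]=\sum_{A\not\ni H_0}\mu(A)\,[W_A\cap\ker f_{H_0}]=\sum_{A\not\ni H_0}\mu(A)q^{n-\operatorname{rk}A}=[U].$$
Set $q=-1/t$ and multiply by $(-t)^n$. We obtain
$$P(U)=\beta(\emptyset,E)\,t^n+(1+t)\sum_{F\ni H_0,\ F\ne E}\beta(\emptyset,F)\,t^{\operatorname{rk}F-1}P(U^F).\tag{11}$$

The flats of the arrangement defining $U^F$ correspond to the flats of $E$ containing $F$. Apply (11) to $U^F$, using the hyperplane cut out by $\min(E\setminus F)$, and iterate. This gives (10) and completes the proof of Theorem C. ∎

The iteration also shows that the term of (11) indexed by $F$ is the sum of the terms of (10) with $F_1=F$.

### 4.5. Consequences

**Proof of Theorem B(a).** Order $E$ with $H$ first. The Koszul complex shows that a $\mathbb Z^{k-1}$-module of dimension $c$ has Poincaré polynomial at most $c(1+t)^{k-1}$. Apply this to the kernel and the cokernel of $T_{F_1}-1$. For $k\ge1$, the Hochschild–Serre spectral sequence then gives
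$$h_{\mathcal F}(L)\le\big(r-\operatorname{rank}(T_{F_1}-1)\big)(1+t)^k.$$
For $k=0$ we have $h_{\mathcal F}(L)=r$.

Subtract the inequality of Theorem C from $r$ times (10), and group the flags by $F_1$. This gives the first inequality. The second follows by keeping only the term $F=\{H\}$, for which $\beta(\emptyset,F)=1$. ∎

**Proof of Theorem D(b).** Let $V$ be the permutation representation on the sheets, over any field $\mathbb K$. By hypothesis, $\operatorname{rank}(T_F-1)=d-1$ for each $F$ in Theorem B(a) with $\beta(\emptyset,F)\ne0$. By (11),
$$\Delta(L)\ge(d-1)\big(P(U)-|\chi(U)|\,t^n\big).$$
Equivalently,
$$P(\widetilde U;\mathbb K)\le P(U)+(d-1)|\chi(U)|\,t^n.$$

Universal coefficients and transfer give $b_i(\widetilde U;\mathbb K)\ge b_i(\widetilde U;\mathbb Q)\ge b_i(U)$. So equality holds in degrees below $n$. It then holds in degree $n$, because $\chi(\widetilde U)=d\chi(U)$.

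The Betti numbers of $\widetilde U$ are thus independent of $\mathbb K$. Its integral cohomology is finitely generated, and hence torsion-free. ∎

## 5. Equality in Theorem A

### 5.1. The bound is attained

Let $U=(\mathbb C\setminus S)\times\Omega$, where $\Omega$ is any essential arrangement complement of dimension $n-1$. Let $L$ be pulled back from the first factor. The Euler characteristic of that factor and the Künneth formula give
$$\Delta(L)=\big(r-b_0(U;L)\big)(1+t)P(\Omega).$$

Take $\Omega=(\mathbb C^*)^{n-1}$. If $L$ is nontrivial and semisimple, then $r-b_0(U;L)=s\ge1$, so Theorem A is an equality in every degree.

The bound is also attained when $s=0$ and $r\ge2$. Let one free generator of $\pi_1(\mathbb C\setminus S)$ act by a unipotent $T$ with $\operatorname{rank}(T-1)=1$, and let the others act trivially.

The same formula shows that Theorem D(a) is an equality for connected covers of a near-pencil complement pulled back from $\mathbb C\setminus S$.

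### 5.2. Equality forces a near-pencil

For $n=1$ every arrangement is a near-pencil, so let $n\ge2$. Put $\sigma=\max(1,s)$, and suppose equality holds in some degree $1\le i\le n$. The coefficient of $t^i$ in $t(1+t)^{n-1}$ is positive. Hence the inequality
$$\Delta(L)\ge\sigma\big((1+t)^n+t(1+t)^{n-1}\big)\tag{$*$}$$
is false.

If $s\ge1$, superadditivity shows that every nontrivial composition factor of $L$ also attains equality in degree $i$. We may therefore assume that either $s=0$, or $L$ is irreducible and $\sigma=r$. Put $\Sigma=\{H\in E:T_H\ne1\}$, and recall that $|\Sigma|\ge2$.

**Case 1: $\operatorname{rank}(T_H-1)\ge\sigma$ for all $H\in\Sigma$.**

For each $H\in\Sigma$, the complement $U^H$ is Boolean. Otherwise Theorem B(a) and Lemma 1 would give $(*)$.

Put one $H\in\Sigma$ at infinity. Since $U^H$ is Boolean, the affine hyperplanes fall into exactly $n$ parallel classes, with independent directions. So in suitable coordinates $U=\prod_{a=1}^n(\mathbb C\setminus S_a)$.

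After renumbering, a second member $H'$ of $\Sigma$ has the form $\{x_1=c\}$. Then $U^{H'}=\prod_{a\ge2}(\mathbb C\setminus S_a)$ is Boolean, so $|S_a|=1$ for $a\ge2$. Thus $E$ is a near-pencil.

**Case 2: $0<\operatorname{rank}(T_H-1)<\sigma$ for some $H$.**

Now $\sigma\geq 2$, so $L$ is irreducible and $\sigma=r$. The subspace $\ker(T_H-1)$ is nonzero and proper, so it is not invariant. Hence $\pi_1(U)$ is not abelian.

If every flat of rank $2$ had two elements, a general plane section of $E$ would be a nodal line arrangement. Then $\pi_1(U)$ would be abelian, by the classical theorems of Zariski on plane sections and on lines in general position. So there is a flat $F$ of rank $2$ with $|F|\ge3$.

We claim that $\Sigma\subseteq F$. Suppose $H'\in\Sigma\setminus F$. Extend $H'$ and two members of $F$ to a basis, and let $p$ be the vertex spanned by this basis with $H'$ removed. Since $F\subseteq p$, the complement $U_p$ is not Boolean. Since $H'\notin p$ and $L$ is irreducible, $V^{K_p}=0$. Theorem B(b) and Lemma 1 now give $(*)$, a contradiction.

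By the claim and (3), $L$ is pulled back from a nontrivial irreducible local system on the punctured line $U_F$. Choose a basis containing two members of $F$. Suppose some $H'\in E$ lies neither in $F$ nor in this basis.

Then $T_{H'}=1$, and both $U'=U\cup U^{H'}$ and $U^{H'}$ are essential. They are nonempty Zariski open subsets of
$$\mathbb P^n\setminus\bigcup F\cong U_F\times\mathbb C^{n-1}\qquad\text{and}\qquad H'\setminus\bigcup F\cong U_F\times\mathbb C^{n-2},$$
respectively. So their fundamental groups surject onto $\pi_1(U_F)$. The local systems $L'$ and $L''$ in (6) are therefore irreducible and nontrivial of rank $r$. Applying the inequality of Theorem A to both, (6) gives $(*)$, again a contradiction.

Hence $E$ consists of $F$ and the remaining $n-1$ members of the basis. Using the basis as homogeneous coordinates, we get $U=U_F\times(\mathbb C^*)^{n-1}$. So $E$ is a near-pencil, and the proof of Theorem A is complete. ∎
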